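\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\G}{\ensuremath{\mathcal{G}}}
\newcommand{\Gp}{\ensuremath{\mathcal{G}^{+}}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\name}{\mathit{name}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\defL}{\mathit{def}\LL}
\newcommand{\defR}{\mathit{def}\RR}
\newcommand{\id}{\mathit{id}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\parag}[1]{\smallskip\noindent{\bf #1}\quad}

\title{Eliminating cuts by forcing in a logic of\\
generic judgments and recursive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

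\begin{document}
\maketitle

\begin{abstract}
The logic \G\ of Gacek, Miller and Nadathur combines the $\nabla$-quantifier,
natural number induction, and recursive definitions whose heads may contain
$\nabla$. Its cut-elimination theorem has so far rested on a reducibility
argument about a system of reductions on proofs. We give a short,
self-contained argument that needs no such reductions. A forcing relation is
defined by five clauses, every rule is shown to be sound for it, and whatever
is forced is shown to have a cut-free proof. The argument also exposes a defect
in the published right rule for definitions: for some degenerate clauses, cut
cannot be eliminated. We prove cut-elimination for all definitions once that
rule may raise over additional nominal constants. For the rules exactly as
published, we prove it under a condition that every example in the original
paper satisfies, and we prove consistency with no condition.
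\end{abstract}

\section{Introduction}

Gacek, Miller and Nadathur \cite{gmn08} introduced the logic \G\ for reasoning
about specifications that involve binding. Their main theorem states that cut
can be eliminated from \G, from which consistency follows. We recall below what
makes the known proof long and then describe what we do in its place.

\subsection{Cut-elimination by rewriting proofs}

The argument in \cite{gmn08} adds one case and one lemma to Tiu's proof for
$LG^\omega$ \cite{tiu08}, which extends a proof of McDowell and Miller
\cite{mm00}. Taken as a whole, it has three parts.

\parag{(1) Transformations}
Weakening, permutation of nominal constants, substitution and raising are each
defined on proofs and shown not to increase height.

\parag{(2) Reductions}
Cut is generalized to a multicut. A reduction relation is then specified by
cases on the pairs of rules that can meet at a multicut.

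\parag{(3) Termination}
Unfolding a definition or an induction can enlarge the cut formula. Termination
is therefore shown through normalizable and reducible proofs, using an
induction on height with subordinate inductions on the number of cut formulas
and on their reducibility.

\subsection{Cut-elimination by forcing}

The theorem asks only that a cut-free proof exist. Following the semantic
tradition \cite{okada02,hl09}, we obtain it from a model built out of cut-free
provability. Three choices keep the construction small.

\parag{(1) Closure under substitution is built in}
The model uses only those sequents all of whose instances and weakenings have
cut-free proofs. No transformation of proofs is then needed, and neither is a
notion of height.

\parag{(2) The rules are treated uniformly}
Apart from implication and induction, each introduction rule either chooses one
\emph{component} of a formula or branches over all of them. Raising appears
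only in the two lemmas that verify this.

\parag{(3) Forcing is an inductive relation}
It has one clause for implication, one for each of two polarities, one for
hypotheses and one for case analysis. Each of its properties is proved by a
single structural induction, and the soundness of cut is immediate.

\subsection{The statement that is proved}

Read literally, the theorem of \cite{gmn08} is false. The right rule for
definitions raises a clause only over the nominal constants of the atom being
proved, and $\beta$-reduction can erase from that atom a constant that the rule
needs. We give counterexamples in Section~\ref{sec:examples}. Letting the rule
raise over further constants repairs the problem and agrees with the informal
reading of clauses given in \cite{gmn08}. We call the resulting logic \Gp.

We prove cut-elimination for \Gp\ with arbitrary stratified definitions. The
same proof gives cut-elimination for \G\ itself whenever this erasure cannot
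occur, which is the case for every definition displayed in \cite{gmn08}. Unless
a clause has a vacuous $\nabla$ in its head, \G\ and \Gp\ prove the same
sequents.

\subsection{An outline of the paper}

Section~\ref{sec:logic} recalls the logic. The proof occupies
Sections~\ref{sec:uniform} and~\ref{sec:cut}, and it relies on no earlier
result about \G\ or its relatives. Section~\ref{sec:examples} compares \G\ with
\Gp. The last two sections discuss related work and possible extensions.

\section{A logic with $\nabla$ in the heads of definitions}
\label{sec:logic}

\subsection{The basic syntax}

Terms are simply typed $\lambda$-terms, identified with their normal forms.
Formulas are the terms of type $o$. They are built from atoms with $\top$,
$\bot$, $\land$, $\lor$, $\supset$, $\forall$, $\exists$ and $\nabla$. The
types of variables and of \emph{nominal constants} do not contain $o$, and
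there are infinitely many of both at each such type. There is a type
$\mathit{nt}$ with constructors $z$ and $s$, and a predicate
$\nat:\mathit{nt}\to o$.

The \emph{support} $\supp(t)$ is the set of nominal constants in $t$. The
support of a substitution is the union of the supports of its values. Two
objects \emph{avoid} each other if their supports are disjoint. Permutations
$\pi$ of nominal constants preserve types and move finitely many constants. We
write $\pi.t$ for their action and $A\approx B$ if $A=\pi.B$ for some $\pi$.
For a list $\vec c$ of distinct nominal constants, $\lambda\vec c.\,t$ is the
result of turning them into bound variables.

A sequent $\Sigma:\Gamma\vdash C$ consists of a finite set $\Sigma$ of
variables, called its signature, a finite multiset $\Gamma$ of formulas and a
formula $C$. All of its formulas are \emph{over} $\Sigma$, meaning that their
free variables lie in $\Sigma$. Figure~\ref{fig:rules} lists the rules other
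than those for definitions. Proofs are well-founded trees, possibly infinitely
branching.

\begin{figure}[t]
\small
\begin{gather*}
\rl{\id}{B\approx B'}{\Gamma,B\vdash B'}\qquad
\rl{\mathit{cut}}{\Gamma\vdash B\quad B,\Delta\vdash C}{\Gamma,\Delta\vdash C}\qquad
\rl{c\LL}{\Gamma,B,B\vdash C}{\Gamma,B\vdash C}\qquad
\rl{\bot\LL}{}{\Gamma,\bot\vdash C}\qquad
\rl{\top\RR}{}{\Gamma\vdash\top}\\[6pt]
\rl{\lor\LL}{\Gamma,B_1\vdash C\quad\Gamma,B_2\vdash C}{\Gamma,B_1\lor B_2\vdash C}\quad
\rl{\lor\RR}{\Gamma\vdash B_i}{\Gamma\vdash B_1\lor B_2}\quad
\rl{\land\LL}{\Gamma,B_i\vdash C}{\Gamma,B_1\land B_2\vdash C}\quad
\rl{\land\RR}{\Gamma\vdash B_1\quad\Gamma\vdash B_2}{\Gamma\vdash B_1\land B_2}\\[6pt]
\rl{\supset\LL}{\Gamma\vdash B\quad\Gamma,D\vdash C}{\Gamma,B\supset D\vdash C}\quad
\rl{\supset\RR}{\Gamma,B\vdash C}{\Gamma\vdash B\supset C}\quad
\rl{\nabla\LL}{\Gamma,B[a/x]\vdash C}{\Gamma,\nabla x.B\vdash C}\quad
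\rl{\nabla\RR}{\Gamma\vdash B[a/x]}{\Gamma\vdash\nabla x.B}\\[6pt]
\rl{\forall\LL}{\Gamma,B[t/x]\vdash C}{\Gamma,\forall x.B\vdash C}\quad
\rl{\forall\RR}{\Sigma,h:\Gamma\vdash B[h\,\vec c/x]}{\Sigma:\Gamma\vdash\forall x.B}\quad
\rl{\exists\LL}{\Sigma,h:\Gamma,B[h\,\vec c/x]\vdash C}{\Sigma:\Gamma,\exists x.B\vdash C}\quad
\rl{\exists\RR}{\Gamma\vdash B[t/x]}{\Gamma\vdash\exists x.B}\\[6pt]
\rl{\nat\RR}{}{\Gamma\vdash\nat\,z}\qquad
\rl{\nat\RR}{\Gamma\vdash\nat\,t}{\Gamma\vdash\nat\,(s\,t)}\qquad
\rl{\nat\LL}{\emptyset:{}\vdash I\,z\qquad x:I\,x\vdash I\,(s\,x)\qquad\Gamma,I\,t\vdash C}
   {\Gamma,\nat\,t\vdash C}
\end{gather*}
\caption{The core and induction rules. Omitted signatures are $\Sigma$. The
term $t$ is over $\Sigma$, $h\notin\Sigma$, $\vec c$ lists $\supp(B)$, and
$a\notin\supp(B)$. The term $I$ is closed but may contain nominal constants.}
\label{fig:rules}
\end{figure}

\subsection{Recursive definitions}

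A \emph{definition} is a possibly infinite set of clauses
$\forall\vec x.(\nabla\vec y.H)\triangleq B$ without nominal constants. Here
$H$ is an atom whose predicate is not $\nat$. The free variables of $B$ are
free in $\nabla\vec y.H$, and those of $\nabla\vec y.H$ are among $\vec x$.

Each predicate has a natural number as its \emph{level}, and its atoms have the
same level. The formulas $\top$ and $\bot$ have level $0$, the connectives
$\land$ and $\lor$ take the maximum, quantifiers preserve the level, and
$\lvl(A\supset B)=\max(\lvl(A)+1,\lvl(B))$. Every clause must satisfy
$\lvl(B)\le\lvl(H)$. We fix one such definition throughout.

An \emph{instance} $(\sigma,\vec d)$ of a clause consists of a substitution
$\sigma$ for $\vec x$ and distinct nominal constants $\vec d$, of the types of
$\vec y$, that avoid $\sigma$. Its \emph{head} is $H[\vec d/\vec y]\sigma$ and
its \emph{body} is $B\sigma$.

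The rules for an atom $A$ whose predicate is not $\nat$ use the following data
for each clause.
\begin{itemize}\itemsep0pt
\item The list $\vec a$ enumerates $\supp(A)$. The list $\vec c$ consists of
distinct nominal constants, of the types of $\vec y$, that do not occur in the
conclusion.
\item The substitution $\gamma$ sends each $u\in\Sigma$ to $u'\,\vec c$. The
$u'$ are new variables, and they form the signature $\Sigma'$.
\item For a permutation $\pi$ of $\vec a\vec c$, the formulas $H_\pi$ and
$B_\pi$ are obtained from $H$ and $B$ by replacing $\vec y$ with $\pi(\vec c)$
and each $x_j$ with $h_j\,\pi(\vec a)$. The $h_j$ are new variables.
\end{itemize}
With $\theta$ ranging over substitutions of empty support, the rules are
\[
\rl{\defL}{\{\,\Sigma'\theta:\Gamma\gamma\theta,B_\pi\theta\vdash C\gamma\theta
   \ \mid\ H_\pi\theta=A\gamma\theta\,\}}{\Sigma:\Gamma,A\vdash C}
\qquad
\rl{\defR,\ H_\pi\theta=A\gamma}{\Sigma':\Gamma\gamma\vdash B_\pi\theta}
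   {\Sigma:\Gamma\vdash A}.
\]
The rule $\defL$ has a premise for every clause, $\pi$ and $\theta$ that
satisfy its equation. The signature $\Sigma'\theta$ consists of the variables
free in the images of $\Sigma'$ and $\vec h$. The rule $\defR$ uses one clause,
one $\pi$ and one $\theta$. This completes the description of \G.

\begin{defn}
The logic \Gp\ differs from \G\ only in $\defR$, where $\vec a$ may be any list
of distinct nominal constants that includes $\supp(A)$ and avoids $\vec c$. An
instance $(\sigma,\vec d)$ is \emph{tight} if its head contains $\vec d$ and
all the nominal constants of its body. A definition is \emph{tight} if all
instances of its clauses are.
\end{defn}

In either logic, $\pi(\vec a)$ and $\pi(\vec c)$ are disjoint and $\theta$ has
empty support. Consequently,
\begin{equation}\label{eq:inst}
H_\pi\theta\text{ and }B_\pi\theta\text{ are the head and body of the instance }
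\bigl([\,(h_j\theta)\,\pi(\vec a)/x_j\,]_j,\ \pi(\vec c)\bigr).
\end{equation}

\section{A uniform view of the rules}
\label{sec:uniform}

\subsection{Judgments and instantiations}

The names of nominal constants matter only within a single formula. We
therefore work with $\approx$-classes of formulas, which we call
\emph{judgments}, and we let a formula stand for its class.

Let $\theta$ map the variables of $\Sigma$ to terms over $\Sigma'$, with
nominal constants allowed. Given a judgment $A$ over $\Sigma$, choose a
representative that avoids $\theta$, apply $\theta$, and call the class of the
result $Af$. We say that $\theta$ \emph{presents} the \emph{instantiation}
$f:\Sigma\to\Sigma'$. This is the capture-avoiding substitution of
\cite{gmn11}. We compose from left to right.

\begin{lemma}\label{lem:inst}
The judgment $Af$ is well defined, and $\pi.\theta$ presents the same
instantiation as $\theta$. If $\theta$ and $\rho$ avoid each other and present
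$f:\Sigma\to\Sigma'$ and $g:\Sigma'\to\Sigma''$, then $\theta\rho$ presents
$fg$.
\end{lemma}
\begin{proof}
Two representatives that avoid $\theta$ differ by a permutation that fixes
$\supp(\theta)$ pointwise, and so do their images under $\theta$. The second
claim follows from $(\pi.A)(\pi.\theta)=\pi.(A\theta)$. For the third, choose
$A$ to avoid both substitutions; then $A\theta$ avoids $\rho$.
\end{proof}

Thus instantiations compose. Each can be presented so as to avoid any given
finite set of formulas, and on those formulas it is ordinary substitution.
Instantiations preserve levels and outermost connectives and predicates.

\subsection{Components}

\begin{defn}
Atoms, $\bot$, disjunctions and existential formulas are \emph{positive}. The
formula $\top$, conjunctions, and $\forall$- and $\nabla$-formulas are
\emph{negative}. Implications are neither. The relation $D\prec A$, read ``$D$
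is a \emph{component} of $A$'', holds in exactly these cases:
\begin{enumerate}\itemsep0pt
\item $B_i\prec B_1\land B_2$ and $B_i\prec B_1\lor B_2$, for $i=1,2$;
\item $B[t/x]\prec\forall x.B$ and $B[t/x]\prec\exists x.B$, for any term $t$;
\item $B[a/x]\prec\nabla x.B$, for any nominal constant $a\notin\supp(B)$;
\item $\top\prec\nat\,z$ and $\nat\,t\prec\nat\,(s\,t)$;
\item $D\prec A$, when $A$ and $D$ are the head and body of an instance of a clause.
\end{enumerate}
\end{defn}

We call $t$, $a$ or the instance the \emph{witness}. If $A$ and $D$ are over
$\Sigma$, the witness can be taken over $\Sigma$: replacing its other variables
by fresh nominal constants changes neither $A$ nor $D$. The relation $\prec$
commutes with permutations, so it makes sense for judgments. If $D\prec A$ as
judgments, then every representative of $A$ has a component in the class $D$.

\begin{lemma}\label{lem:stable}
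If $D\prec A$, then $\lvl(D)\le\lvl(A)$ and $Df\prec Af$ for every
instantiation $f$ of a signature over which both lie.
\end{lemma}
\begin{proof}
The first claim follows from the conditions on levels. For the second, present
$f$ so as to avoid $A$ and the witness, and apply the substitution to the
witness.
\end{proof}

\subsection{Choosing rules and branching rules}

The rules $\land\LL$, $\forall\LL$ and $\nabla\LL$ replace a negative
hypothesis by any one of its components. The right rules for positive formulas
behave in the same way, except that $\defR$ also raises the sequent.

\begin{lemma}[Choosing]\label{lem:choose}
Let $A$ be positive and different from $\nat\,z$.
\begin{enumerate}\itemsep0pt
\item[(a)] In \Gp, a right rule with conclusion $\Sigma:\Gamma\vdash A$ has one
premise $\Sigma':\Gamma g\vdash A'$, where $A'\prec Ag$ and $gr$ is the
identity for some $r:\Sigma'\to\Sigma$.
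\item[(b)] For every $D\prec A$ over $\Sigma$ there is such a rule with
$A'=Dg$. It is a rule of \G\ unless the witness is an instance that is not
tight.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lor\RR$, $\exists\RR$ and $\nat\RR$, take $g$ and $r$ to be the identity.
For $\defR$, let $\gamma$ present $g$ and let $u'\mapsto\lambda\vec c.\,u$
present $r$. Then (a) follows from \eqref{eq:inst}.

For (b), let $(\sigma,\vec d)$ be the witness and let $\vec a$ list the nominal
constants of $A$, $D$ and $\vec d$. For a tight instance, this is a listing of
$\supp(A)$. Any other nominal constant in $\sigma$ can be replaced by a
variable without changing $A$ or $D$, so assume there is none. Choose $\vec c$
fresh, let $\pi$ swap each $c_k$ with $d_k$, and put
$h_j\theta=\lambda\pi(\vec a).\,x_j\sigma\gamma$. The list $\pi(\vec a)$
consists of $\vec c$ and the members of $\vec a$ outside $\vec d$. Hence
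$\theta$ has empty support, $H_\pi\theta=A\gamma$ and $B_\pi\theta=D\gamma$.
\end{proof}

The \emph{branching} rules are $\top\RR$, $\land\RR$, $\forall\RR$,
$\nabla\RR$, $\bot\LL$, $\lor\LL$, $\exists\LL$ and $\defL$. One of them
applies to every negative conclusion, and one to every positive hypothesis that
is not a $\nat$-atom. Their premises account for all components of all
instantiations of the principal formula.

\begin{lemma}[Branching]\label{lem:branch}
A branching rule with conclusion $\Sigma:\Gamma\vdash A$, respectively
$\Sigma:\Gamma,A\vdash C$, has a family of premises
$\Sigma_i:\Gamma g_i\vdash A_i$, respectively
$\Sigma_i:\Gamma g_i,A_i\vdash Cg_i$, with $g_i:\Sigma\to\Sigma_i$, such that
\begin{enumerate}\itemsep0pt
\item[(a)] $A_i\prec Ag_i$ for every $i$;
\item[(b)] if $f:\Sigma\to\Sigma''$ and $D\prec Af$ is over $\Sigma''$, then
$f=g_ir$ and $D=A_ir$ for some $i$ and $r:\Sigma_i\to\Sigma''$.
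\end{enumerate}
\end{lemma}
\begin{proof}
For the propositional rules and $\nabla\RR$, take $g_i$ to be the identity and
$r=f$. In the case of $\nabla\RR$, note that a $\nabla$-formula has just one
component up to $\approx$.

For $\forall\RR$ and $\exists\LL$, the only $g_i$ is the inclusion of $\Sigma$
in $\Sigma,h$, and (a) is clear. Present $f$ by a substitution $\varphi$ that
avoids $\vec c$, so that $D=B\varphi[t/x]$ for some $t$. Extend $\varphi$ by
$h\mapsto\lambda\vec c.\,t$. The result still avoids $\vec c$, and it presents
the required $r$.

For $\defL$, let $\gamma\theta$ present $g_i$. Its support lies in $\vec c$, so
it avoids the conclusion, and (a) follows from \eqref{eq:inst}. For (b),
present $f$ by a substitution $\varphi$ that avoids $\vec a$. Then $A\varphi$
and $D$ are the head and body of an instance $(\sigma,\vec d)$, over
$\Sigma''$, of some clause. Let $\vec c$ be the list that the rule uses for
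this clause. By applying to $\varphi$, $\sigma$ and $\vec d$ a permutation that
fixes $\vec a$, we may assume that $d_k=c_k$ whenever $d_k$ is not in $\vec a$.
There is then a permutation $\pi$ of $\vec a\vec c$ with $\pi(\vec c)=\vec d$.
Define $\theta_0$ by
\[
u'\theta_0=\lambda\vec c.\,u\varphi\quad(u\in\Sigma),\qquad
h_j\theta_0=\lambda\pi(\vec a).\,x_j\sigma .
\]
Since $\varphi$ avoids $\vec a$ and $\sigma$ avoids $\pi(\vec c)$, the
substitution $\theta_0$ avoids $\vec a\vec c$. Moreover,
$\gamma\theta_0=\varphi$ on $\Sigma$,
$H_\pi\theta_0=A\varphi=A\gamma\theta_0$ and $B_\pi\theta_0=D$.

Obtain $\theta$ from $\theta_0$ by replacing the nominal constants and free
variables in its values with distinct new variables. Let $\rho$ undo this
replacement, so that $\theta\rho=\theta_0$. None of the replaced constants
occurs in $H_\pi$ or $A\gamma$, so $H_\pi\theta=A\gamma\theta$. Hence $\pi$ and
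$\theta$ determine a premise $i$. As $\rho$ avoids $\vec a\vec c$, it avoids
both $\gamma\theta$ and $A_i=B_\pi\theta$. By Lemma~\ref{lem:inst}, the
instantiation $r$ that it presents satisfies $g_ir=f$ and $A_ir=D$.
\end{proof}

\section{Cut-elimination and consistency}
\label{sec:cut}

In this section, ``cut-free proof'' means a cut-free proof in \G\ if the
definition is tight, and in \Gp\ otherwise. The rules supplied by
Lemma~\ref{lem:choose}(b) are permitted in both cases.

\subsection{Forcing}

A \emph{world} $w$ is the left side $\Sigma:\Gamma$ of a sequent. We write
$w,A$ for $\Sigma:\Gamma,A$. Judgments mentioned at a world are always over its
signature. An \emph{extension} $f:w\to v$ is an instantiation from the
signature of $w$ to that of $v$ such that $v$ contains a representative of $Af$
for every $A$ in $w$. Identities are extensions, and extensions compose.

\begin{defn}
We write $w\rhd C$ if, for every extension $f:w\to v$ and every representative
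$C'$ of $Cf$, the sequent $v\vdash C'$ has a cut-free proof. A judgment $A$ is
\emph{available} at $w$ if, for every extension $f:w\to v$ and every $D$,
\[
v,Af\rhd D\quad\text{implies}\quad v\rhd D .
\]
\end{defn}

Both notions depend only on the judgments involved, and both are preserved
along extensions, by composition. Every hypothesis $A$ of $w$ is available at
$w$, because the identity is then an extension $(v,Af)\to v$. If $A$ is
available at $w$, then $w\rhd A$, because $w,A\rhd A$ by the $\id$ rule.

\begin{defn}[Forcing]
The relation $w\Vdash C$ is generated by the following clauses.
\begin{enumerate}\itemsep0pt
\item[(F1)] $C$ is available at $w$.
\item[(F2)] $C$ is positive, and $w\Vdash D$ for some $D\prec C$.
\item[(F3)] $C$ is negative, and $v\Vdash D$ for all $f:w\to v$ and all
$D\prec Cf$.
\item[(F4)] $C$ is $A\supset B$, and $v\Vdash Bf$ for all $f:w\to v$ such that
$v\Vdash Af$.
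\item[(F5)] Some positive $A$ that is not a $\nat$-atom is available at $w$,
and $v\Vdash Cf$ for all $f:w\to v$ such that $v$ contains a component of $Af$.
\end{enumerate}
\end{defn}

The only negative use of $\Vdash$ is the condition $v\Vdash Af$ in (F4), and
there $\lvl(A)<\lvl(C)$. By Lemma~\ref{lem:stable}, all other uses concern
judgments of level at most $\lvl(C)$. We may therefore define $\Vdash$ level by
level, taking at each level the least relation closed under the clauses. This
is our only use of stratification. Each fact $w\Vdash C$ then has a
well-founded \emph{derivation}, whose premises are the positive uses of
$\Vdash$. By (F1), a world forces its hypotheses.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $w\Vdash C$ and $f:w\to v$, then $v\Vdash Cf$.
\end{lemma}
\begin{proof}
Use induction on the derivation, applying the same clause at $v$. Availability
is preserved by $f$. For (F2), use the induction hypothesis and
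Lemma~\ref{lem:stable}. For (F3)--(F5), composition with $f$ shows that the
premises needed at $v$ are among those given at $w$.
\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
If $w\Vdash C$, then $w\rhd C$.
\end{lemma}
\begin{proof}
Use induction on the derivation, so that its premises hold with $\rhd$ in place
of $\Vdash$. We have already dealt with (F1). For (F2)--(F4), fix $f:w\to v$
and a representative of $Cf$, and apply a right rule to it.

(F2) If $C$ is $\nat\,z$, use the axiom. Otherwise $Df\prec Cf$, and
Lemma~\ref{lem:choose}(b) gives a rule with premise $v'\vdash Dfg$, where
$g:v\to v'$. This has a cut-free proof because $w\rhd D$.

(F3) The branching rule has premises $v_i\vdash A_i$ with $g_i:v\to v_i$ and
$A_i\prec Cfg_i$. Each is covered by (F3) at the extension $fg_i$.

(F4) The premise of ${\supset}\RR$ is $v,Af\vdash Bf$. It is covered by (F4),
since $f$ is an extension from $w$ to $v,Af$ and this world forces $Af$.

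(F5) Since $A$ is available, it suffices to show that $w,A\rhd C$. Let
$f:(w,A)\to v$. To prove $v\vdash Cf$, duplicate the hypothesis $Af$ of $v$ by
$c\LL$ and apply the branching rule to the copy. The premises are
$v_i,A_i\vdash Cfg_i$ with $g_i:v\to v_i$ and $A_i\prec Afg_i$. Each is covered
by (F5) at the extension $fg_i:w\to(v_i,A_i)$.
\end{proof}

\subsection{Soundness}

A sequent $\Sigma:\Gamma\vdash C$ is \emph{valid} if $w\Vdash Cf$ whenever $f$
is an instantiation from $\Sigma$ to the signature of a world $w$ that forces
every member of $\Gamma f$. Taking $w$ to be $\Sigma:\Gamma$ and $f$ to be the
identity, Lemma~\ref{lem:extract} shows that
\begin{equation}\label{eq:valid}
\text{every valid sequent has a cut-free proof.}
\end{equation}

Call a closed term $I:\mathit{nt}\to o$ an \emph{invariant} if
$\emptyset:{}\vdash I\,z$ and $x:I\,x\vdash I\,(s\,x)$ are valid. If $I$ is an
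invariant, then so is $\pi.I$, because validity depends only on judgments. So
is $\lambda x.\,I\,(s\,x)$, as we see by substituting $z$ and $s\,x$ for $x$ in
the second sequent.

The next lemma takes the place of the cut reductions.

\begin{lemma}[Elimination]\label{lem:elim}
Let $w\Vdash A$. Then $w\Vdash E$ under each of these conditions:
\begin{enumerate}\itemsep0pt
\item[(a)] $A$ is negative and $E\prec A$;
\item[(b)] $A$ is $B\supset E$ and $w\Vdash B$;
\item[(c)] $A$ is $\nat\,t$ and $E$ is $I\,t$ for an invariant $I$;
\item[(d)] $A$ is positive and not a $\nat$-atom, and $v\Vdash Ef$ for all
$f:w\to v$ such that $v$ forces a component of $Af$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each condition passes from $(w,A,E)$ to $(v,Af,Ef)$ along any $f:w\to v$. For
(a) this is Lemma~\ref{lem:stable}, and for (b) it is Lemma~\ref{lem:mono}. For
(c), present $f$ so as to avoid $I$ and $t$. For (d), compose extensions. We
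now use induction on the derivation of $w\Vdash A$, for all $E$ at once.

Suppose the last clause is (F5). The induction hypothesis turns each premise
$v\Vdash Af$ into $v\Vdash Ef$, and (F5) then gives $w\Vdash E$.

Suppose it is one of (F2)--(F4). In (a), (b) and (d), the conclusion follows by
taking the identity extension. In (c) the clause is (F2). If $t=z$, then
$w\Vdash I\,z$ because $I$ is an invariant. Otherwise $t=s\,t'$ and the premise
is $w\Vdash\nat\,t'$. The induction hypothesis, with the invariant
$\lambda x.\,I\,(s\,x)$, gives $w\Vdash I\,(s\,t')$.

Finally, suppose $A$ is available at $w$. In (d), clause (F5) gives
$w\Vdash E$, since a world forces its hypotheses. In (a)--(c), we show that $E$
is available. The conditions and the availability of $A$ pass along extensions,
so it suffices to show that $w,E\rhd D$ implies $w,A\rhd D$. Let
$f:(w,A)\to v$. Then $f$ is also an extension $(w,E)\to(v,Ef)$, so
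$v,Ef\vdash Df$ has a cut-free proof for any choice of representatives. Apply
the left rule that introduces the representative of $Af$ occurring in $v$, and
then $c\LL$, to obtain $v\vdash Df$. In (b), the other premise $v\vdash Bf$ has
a cut-free proof by Lemma~\ref{lem:extract}. In (c), the rule uses a permuted
copy of $I$, and its other two premises have cut-free proofs by
\eqref{eq:valid}.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Every sequent provable in \Gp\ is valid.
\end{lemma}
\begin{proof}
We show that each rule preserves validity. Assume that its premises are valid
and that $w$ forces the images under $f$ of the hypotheses of its conclusion.

The rules $\id$ and $c\LL$ are immediate. For cut, the first premise gives
$w\Vdash Bf$, and the second then gives $w\Vdash Cf$.

For ${\supset}\RR$, let $k:w\to v$ and $v\Vdash Bfk$. By Lemma~\ref{lem:mono},
$v$ forces $\Gamma fk$, so the premise gives $v\Vdash Cfk$. Apply (F4).

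For the axiom $\nat\RR$, we have $w\Vdash\top$ by (F3) and hence
$w\Vdash\nat\,z$ by (F2). For the other right rules with a positive conclusion
$A$, use Lemma~\ref{lem:choose}(a). Since $w$ forces $\Gamma f=\Gamma g(rf)$,
the premise gives $w\Vdash A'rf$. As $A'rf\prec Agrf=Af$, clause (F2) applies.

For a branching rule with principal formula $A$, let $k:w\to v$ and
$D\prec Afk$. Lemma~\ref{lem:branch}(b) gives $i$ and $r$ with $fk=g_ir$ and
$D=A_ir$. By Lemma~\ref{lem:mono}, $v$ forces $\Gamma g_ir$. For a right rule,
premise $i$ gives $v\Vdash D$, so (F3) applies. For a left rule, premise $i$
shows that $v\Vdash D$ implies $v\Vdash Cfk$, so Lemma~\ref{lem:elim}(d)
applies.

The remaining rules are $\land\LL$, $\forall\LL$, $\nabla\LL$, ${\supset}\LL$
and $\nat\LL$. The last premise of each replaces the principal formula by a
formula $E$, so it suffices to show that $w\Vdash Ef$. For the first three
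rules, this follows from Lemmas~\ref{lem:stable} and~\ref{lem:elim}(a). For
${\supset}\LL$, it follows from the first premise and Lemma~\ref{lem:elim}(b).
For $\nat\LL$, the first two premises say that $I$ is an invariant. Present $f$
so as to avoid $I$ and $t$, and apply Lemma~\ref{lem:elim}(c).
\end{proof}

Every proof in \G\ is a proof in \Gp. Lemma~\ref{lem:sound} and
\eqref{eq:valid} therefore give the main result.

\begin{theorem}\label{thm:main}
Every sequent provable in \G, or in \Gp, has a cut-free proof in \Gp. If the
definition is tight, it has a cut-free proof in \G.
\end{theorem}

\begin{cor}
For every definition, \G\ and \Gp\ are consistent: no formula $A$ is provable
together with $A\supset\bot$.
\end{cor}
\begin{proof}
Otherwise ${\supset}\LL$, $\id$ and two cuts would prove
$\Sigma:{}\vdash\bot$. No rule other than cut has this conclusion.
\end{proof}

\section{Examples}
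\label{sec:examples}

The examples below concern the difference between \G\ and \Gp. The first two
show that neither half of the tightness condition can be dropped from the
second part of Theorem~\ref{thm:main}. All their data have type $\mathit{nt}$
or $\mathit{nt}\to\mathit{nt}$.

\paragraph{A constant erased from the head}
Take the single clause
\[
\forall T\,\forall Y.(\nabla y.\ p\,(T\,y)\,Y)\triangleq\top
\]
and let $\Phi$ be $\forall T\,\forall Y\,\nabla y.\ p\,(T\,y)\,Y$. The sequent
$u:{}\vdash\Phi$ is provable in \G. Indeed, $\forall\RR$ and $\nabla\RR$ reduce
it to the goal $p\,(T\,a)\,Y$. If $\pi$ swaps $a$ and $c$, then $H_\pi$ is
$p\,(h_1\,c\,a)\,(h_2\,c)$, which matches the raised goal
$p\,(T'\,c\,a)\,(Y'\,c)$, so $\defR$ applies. The sequent
$u:\Phi\vdash p\,z\,u$ is also provable: instantiate $T$ with $\lambda y.z$ and
$Y$ with $u$, and use $\nabla\LL$ and $\id$. A cut now gives
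$u:{}\vdash p\,z\,u$.

A cut-free proof of this sequent in \G\ would have to end in $\defR$ with
$\vec a$ empty. This requires
\[
p\,((h_1\theta)\,c)\,(h_2\theta)=p\,z\,(u'\,c),
\]
which is impossible because $h_2\theta$ cannot contain $c$. So cut cannot be
eliminated from \G\ for this definition. The step that fails in the argument of
\cite{gmn08} is the closure of cut-free proofs under substitution.

\paragraph{A constant that occurs only in the body}
Take the clauses
\[
(\nabla y.\ \name\,y)\triangleq\top,\qquad
\forall F\,\forall X.\ q\,(F\,X)\triangleq\name\,X .
\]
In \G\ we can prove $\vdash\exists x.\,\name\,x$. We can also prove
$\exists x.\,\name\,x\vdash q\,z$, using $\exists\LL$ and then $\defR$ with
$\lambda x.z$ for $F$ and the eigenvariable for $X$. Hence $\vdash q\,z$ is
provable with a cut. A cut-free proof in \G\ would need a premise
$\vdash\name\,t$ in which $t$ is closed and has empty support. No rule other
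than cut yields such a sequent.

\paragraph{Tight definitions}
Call an occurrence in $H$ \emph{rigid} if it is not inside an argument of some
$x_j$. Suppose that in each clause every $y_k$ has a rigid occurrence. Suppose
also that every free variable of $B$ has a rigid occurrence whose arguments, if
any, are distinct variables bound in $\nabla\vec y.H$. Then the definition is
tight. Instantiating a clause cannot erase a rigid occurrence, and applying
$x_j\sigma$ to such arguments erases none of its nominal constants. All the
clauses displayed in \cite{gmn08} pass this test, including those for
\emph{fresh}, \emph{seq}, \emph{cntx} and \emph{subst}.

\paragraph{The strength of the amended rule}
In both counterexamples, the amended rule only replaces a cut that \G\ already
permits. This is true in general, provided no $\nabla$ in a head is vacuous.

\begin{prop}
If in each clause every $y_k$ occurs in $H$, then \G\ and \Gp\ prove the same
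sequents.
\end{prop}
\begin{proof}
Repeat Section~\ref{sec:cut}, reading ``cut-free proof'' as ``proof in \G''.
The only step that might leave \G\ is case (F2) of Lemma~\ref{lem:extract} for
a defined atom. So it suffices to derive $\Gamma\vdash A$ from $\Gamma\vdash D$
in \G\ when $A$ and $D$ are the head and body of an instance
$(\sigma,\vec d)$.

Let $\Phi$ be $\forall\vec x.(B\supset\nabla\vec y.H)$. The right rules reduce
$\vdash\Phi$ to $B\vdash H[\vec d/\vec y]$. The instance with the identity
substitution is tight, so this sequent follows from Lemma~\ref{lem:choose}(b)
and $\id$. From $\Gamma\vdash D$ we obtain $\Gamma,\Phi\vdash A$, using
$\forall\LL$ with $\sigma$, then ${\supset}\LL$, $\nabla\LL$ with $\vec d$, and
$\id$. A cut on $\Phi$ completes the derivation.
\end{proof}

\section{Related work}

The proof draws on two lines of research, one about logics of definitions and
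one about semantic methods.

\parag{Reducibility for logics of definitions}
McDowell and Miller \cite{mm00} adapted the method of Tait \cite{tait67} and
Martin-L\"of \cite{ml71} to definitions with induction. Their induction measure
is delicate and later needed a correction \cite{gn08}. The method was extended
to $LG^\omega$ by Tiu \cite{tiu08}, to induction and coinduction by Tiu and
Momigliano \cite{tm12}, and to a richer successor of \G\ in
\cite{gmn11,gacek09}. Recent work on weaker forms of stratification
\cite{gn25,guermond26} also uses reducibility, applied to a ground version of
the logic. We know of no earlier proof for \G\ that avoids it.

Our level-by-level inductive definition, with its special clause for
implication, comes from these reducibility predicates. The difference is that
forcing is a property of sequents rather than of proofs and does not refer to a
reduction relation. This is what removes the multicut, the reductions and the
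nested induction. It also means that we say nothing about the termination of
any particular reduction strategy.

\parag{Semantic cut-elimination}
Interpreting a calculus in a model made from its cut-free part is a well-known
technique. The statement that hypotheses are forced and that forced formulas
have cut-free proofs is the analogue of Okada's main lemma \cite{okada02}.
Kripke-style versions for intuitionistic logic are due to Hermant
\cite{hermant05} and to Herbelin and Lee \cite{hl09}. Clause (F5) is a covering
condition in the style of Beth models, as used for sums in normalization by
evaluation \cite{adhs01}. Clause (F4) resembles Buchholz's $\Omega$-rule, whose
relation to algebraic proofs is studied by Terui \cite{terui18}.

Semantic proofs are also known for classical logic with inductive definitions
\cite{bs11} and for propositional linear logics with fixed points
\cite{djs22,sgs26}. These systems have no nominal constants and no rule that
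unifies eigenvariables. We accommodate both by taking capture-avoiding
instantiations as the maps between worlds.

\parag{The treatment of rules and substitution}
Viewing a left rule as case analysis over all ways of introducing a formula is
Schroeder-Heister's definitional reflection \cite{sh93}. The division of
formulas into disjunctive and conjunctive kinds is standard in infinitary proof
theory. The relation $\approx$ and the first claim of Lemma~\ref{lem:inst}
appear in \cite{gmn11}. Guermond \cite{guermond26}, whose clauses have no
$\nabla$ in the head, also places no restriction on the nominal constants used
to instantiate a clause. We have not seen the counterexamples of
Section~\ref{sec:examples} recorded before.

\section{Future work}

The logic of \cite{gmn11} adds inductive and coinductive definitions, which we
have not treated. The induction case of Lemma~\ref{lem:elim} changes the
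invariant in a way that is specific to the natural numbers, so an extension
would need a new argument at that point. It would also be useful to mechanize
the proof. Nominal constants are handled almost entirely in
Section~\ref{sec:uniform}, so such a formalization should divide into two
nearly independent parts.

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{adhs01}
T.~Altenkirch, P.~Dybjer, M.~Hofmann, and P.~Scott.
Normalization by evaluation for typed lambda calculus with coproducts.
In \emph{LICS}, 2001.

\bibitem{bs11}
J.~Brotherston and A.~Simpson.
Sequent calculi for induction and infinite descent.
\emph{J. Logic and Computation}, 21(6), 2011.

\bibitem{djs22}
A.~De, F.~Jafarrahmani, and A.~Saurin.
Phase semantics for linear logic with least and greatest fixed points.
In \emph{FSTTCS}, 2022.

\bibitem{gacek09}
A.~Gacek.
\emph{A Framework for Specifying, Prototyping, and Reasoning about
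Computational Systems}.
PhD thesis, University of Minnesota, 2009. arXiv:0910.0747.

\bibitem{gmn08}
A.~Gacek, D.~Miller, and G.~Nadathur.
Combining generic judgments with recursive definitions.
In \emph{LICS}, 2008. arXiv:0802.0865.

\bibitem{gmn11}
A.~Gacek, D.~Miller, and G.~Nadathur.
Nominal abstraction.
\emph{Information and Computation}, 209(1), 2011. arXiv:0908.1390.

\bibitem{gn08}
A.~Gacek and G.~Nadathur.
An errata for McDowell and Miller's cut-elimination.
Note, September 2008.

\bibitem{guermond26}
N.~Guermond.
Towards weak stratification for logics of definitions.
arXiv:2602.03072, 2026.

\bibitem{gn25}
N.~Guermond and G.~Nadathur.
Ground stratification for a logic of definitions with induction.
In \emph{LFMTP}, 2025. arXiv:2510.12297.

\bibitem{hl09}
H.~Herbelin and G.~Lee.
Forcing-based cut-elimination for Gentzen-style intuitionistic sequent calculus.
In \emph{WoLLIC}, 2009.

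\bibitem{hermant05}
O.~Hermant.
Semantic cut elimination in the intuitionistic sequent calculus.
In \emph{TLCA}, 2005.

\bibitem{ml71}
P.~Martin-L\"of.
Hauptsatz for the intuitionistic theory of iterated inductive definitions.
In \emph{Proceedings of the Second Scandinavian Logic Symposium}, 1971.

\bibitem{mm00}
R.~McDowell and D.~Miller.
Cut-elimination for a logic with definitions and induction.
\emph{Theoretical Computer Science}, 232, 2000.

\bibitem{okada02}
M.~Okada.
A uniform semantic proof for cut-elimination and completeness of various first
and higher order logics.
\emph{Theoretical Computer Science}, 281, 2002.

\bibitem{sh93}
P.~Schroeder-Heister.
Rules of definitional reflection.
In \emph{LICS}, 1993.

\bibitem{sgs26}
J.~Suzuki, C.~Grellois, and K.~Sano.
Phase semantic cut-elimination for intuitionistic linear logic with least and
greatest fixed points.
arXiv:2607.20187, 2026.

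\bibitem{tait67}
W.~W. Tait.
Intensional interpretations of functionals of finite type I.
\emph{J. Symbolic Logic}, 32(2), 1967.

\bibitem{terui18}
K.~Terui.
MacNeille completion and Buchholz' Omega rule for parameter-free second order
logics.
arXiv:1804.11066, 2018.

\bibitem{tiu08}
A.~Tiu.
Cut elimination for a logic with generic judgments and induction.
arXiv:0801.3065, 2008.

\bibitem{tm12}
A.~Tiu and A.~Momigliano.
Cut elimination for a logic with induction and co-induction.
\emph{J. Applied Logic}, 10(4), 2012. arXiv:1009.6171.

\end{thebibliography}

\end{document}
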